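# The Bachmann–Kühn conjecture on multiple $q$-zeta values fails in depth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2017 Bachmann and Kühn conjectured a $q$-analogue of the Broadhurst–Kreimer formula, giving the dimension of the space of multiple $q$-zeta values in each weight and depth. We disprove it. In depth three and odd weight $k$, the true dimension is smaller than predicted by at least $k^4/69120-O(k^3)$. We also disprove the companion conjecture of Burmester, Kühn and Schneps on the Lie algebra of ekma bimoulds. The unexpected relations come from the fifth cohomology group of $O(3,3;\mathbb Z)$.

## 1. Introduction

### The conjectures

Let $F_{k,l}\subset\mathbb Q[[q]]$ be the span of the series
$$\sum_{\substack{m_1>\dots>m_r>0\\ n_1,\dots,n_r>0}}P(m,n)\,q^{m_1n_1+\dots+m_rn_r},\qquad 0\le r\le l,\quad \deg P+r\le k, \tag{1}$$
where $P$ is a rational polynomial. These are the multiple $q$-zeta values of weight $\le k$ and depth $\le l$. (In [BK] the weight and depth filtrations are imposed one after the other. The Appendix proves that this gives the same spaces.) The quotients
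$$G_{k,l}=F_{k,l}/(F_{k-1,l}+F_{k,l-1})$$
form a bigraded commutative algebra.

Let $M_k$ and $S_k$ be the spaces of modular forms and cusp forms for $SL_2(\mathbb Z)$. Put $\mathsf D=(1-x^2)^{-1}$, $\mathsf S=\sum_k\dim S_k\,x^k$, and
$$a_1=x\mathsf D^2,\quad a_2=\mathsf D\sum_{k\ge1}(\dim M_k)^2x^k,\quad a_3=a_5=x\mathsf{DS},\quad a_4=\mathsf D\sum_{k\ge1}(\dim S_k)^2x^k .$$

**Conjecture 1** (Bachmann–Kühn [BK, Conjecture 1.3(ii)]). We have $\dim G_{k,l}=c_{k,l}$, where
$$\sum c_{k,l}x^ky^l=\frac{1+x^2\mathsf D^2y+\mathsf{DS}\,y^2}{1-a_1y+a_2y^2-a_3y^3-a_4y^4+a_5y^5}.$$

Let $\mathfrak e$ be the Lie algebra of ekma bimoulds. It is generated under Écalle's ari bracket by the space $\mathfrak e_1$ of even symmetric polynomials in $X_1,Y_1$, placed in depth one.

**Conjecture 2** (Burmester–Kühn–Schneps [BKS, Conjecture 1.7]). We have $\dim\mathcal U(\mathfrak e)_{k,l}=e_{k,l}$, where
$$\sum e_{k,l}x^ky^l=(1-a_1y+a_2y^2-a_3y^3)^{-1}.$$

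This expresses the expectation that $\mathfrak e$ has no relations beyond the quadratic ones.

### Previous results

Bachmann and Kühn computed lower bounds for the dimensions in a range of small weights, and these agree with Conjecture 1. They proved its weight-only version for $k\le7$.

Burmester, Kühn and Schneps proved Conjecture 2 for $l\le2$ [BKS, Theorem 1.6]. They describe the quadratic relations by pairs of period polynomials, following Zagier and Confurius. They also checked the conjecture numerically in depths up to six.

For ordinary multiple zeta values, Goncharov [Go] showed that the corresponding Lie algebra has the predicted dimensions through depth three.

### New results

**Theorem A.** We have $\dim G_{k,l}\le c_{k,l}$ for all $k$ and $l\le2$. For odd $k$,
$$\dim G_{k,3}\le c_{k,3}-\frac{k^4}{69120}+O(k^3).$$
Hence Conjecture 1 fails in depth three for every sufficiently large odd weight.

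**Theorem B.** The number of defining relations of $\mathfrak e$ in weight $k$ and depth three is
$$\dim H_2(\mathfrak e)_{k,3}=\dim H^5\bigl(O(3,3;\mathbb Z),\operatorname{Sym}^{k-3}\mathbb Q^6\bigr).$$
For odd $k$, this number and $e_{k,3}-\dim\mathcal U(\mathfrak e)_{k,3}$ are both at least $k^4/69120-O(k^3)$. Hence Conjecture 2 is false.

Theorem B also refutes [BKS, Conjecture 1.8], which implies Conjecture 2 in depth three. We do not determine the first weight in which these conjectures fail. We make no claim about the weight-only conjecture [BK, Conjecture 1.3(i)].

### Method

The starting point is the idea behind Bachmann's $\mathfrak{sl}_2$-action [Ba]. All flexions and the swap preserve the quadratic form $\sum X_iY_i$, so they commute with the $\mathfrak{sl}_2$ generated by this form and its Laplacian. We use the Howe dual of that $\mathfrak{sl}_2$, namely the full orthogonal group $O(r,r)$. The series (1) are theta series of cones, and we classify these cones modulo products as $O(r,r;\mathbb Z)$-modules for $r\le3$.

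The passage to arithmetic cohomology is modelled on Goncharov's modular complex for $GL_r(\mathbb Z)$ [Go]. Our symbol is a Dehn invariant, related to the symbol on Steinberg modules of Charlton, Radchenko and Rudenko [CRR].

Vector spaces are over $\mathbb Q$ unless stated otherwise. Inequalities of power series are coefficientwise.

## 2. Cones and $q$-series

Let $L_r=\mathbb Z^{2r}$, with the form $Q=\sum m_in_i$ and the pairing $(x,y)=Q(x+y)-Q(x)-Q(y)$. Put $\Gamma_r=O(L_r)=O(r,r;\mathbb Z)$. We identify vectors with linear forms, so that $(m_i,n_j)=\delta_{ij}$.

Below, $L$ is any lattice isometric to $L_r$. A *plane* $H\subset L$ is a sublattice isometric to $L_1$. Its complement $H^\perp$ is isometric to $L_{r-1}$, and so is $e^\perp/e$ for a primitive isotropic vector $e$.

Let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ on $L$. It is self-dual. The $\mathfrak{sl}_2$-action gives
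$$\mathcal P_d=\bigoplus_{j\ge0}Q^jV_{d-2j},\tag{2}$$
where $V_n$ is the space of harmonic polynomials of degree $n$.

A *chain* is a basis $w_1,\dots,w_{2r}$ of $L$ with $(w_i,w_{i+1})=(-1)^{i+1}$ and $(w_i,w_j)=0$ for $|i-j|\ne1$. Its *cone* is $\{w_1>0,\dots,w_{2r}>0\}\subset L_{\mathbb R}$. The group $\Gamma_r$ is transitive on chains. The sum (1) runs over the cone of the chain
$$(n_1,\ m_1-m_2,\ n_2,\ m_2-m_3,\ \dots,\ n_r,\ m_r).$$

Let $\mathcal C(L)$ be the span of the indicator functions of these cones, modulo equality almost everywhere. Put $\mathcal C(0)=\mathbb Q$.

Suppose $L=L'\perp L''$ with both summands nonzero. For $\phi'\in\mathcal C(L')$ and $\phi''\in\mathcal C(L'')$, the *product* $\phi'\phi''$ lies in $\mathcal C(L)$. This follows by shuffling the two ordered sets of $m$-variables.

**Lemma 1.** The rule $\theta(1_C\otimes P)=\sum_{x\in C\cap L}P(x)q^{Q(x)}$ defines a $\Gamma_r$-invariant surjection
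$$\theta:\mathcal C(L_r)\otimes\mathcal P_{k-r}\to G_{k,r}.$$
It satisfies $\theta(\phi'\phi''\otimes P'P'')=\theta(\phi'\otimes P')\,\theta(\phi''\otimes P'')$.

*Proof.* Invariance and surjectivity are clear. In a product of two series (1), the terms with coinciding $m$-variables have lower depth and no greater weight. This gives multiplicativity. It remains to show that $\theta$ is well defined.

Suppose $\sum c_j1_{C_j}=0$ almost everywhere. Choose $\xi$ on none of the walls, evaluate at $x+t\xi$, and let $t\downarrow0$. This expresses $\sum c_j1_{C_j}$, at every point $x$, as a fixed combination of indicator functions of relatively open proper faces of the $C_j$.

Sums over faces may diverge, so we regularize them. Consider functions $f$ on $L$ for which $\sum f(x)z^x$ becomes a Laurent polynomial after multiplication by factors $1-z^v$, where the $v$ are edge vectors of the $C_j$. Such an $f$ determines a rational function. Fix a rational linear form $\ell$ that is nonzero on all these edges. Substitute $z^x=e^{t\ell(x)}$, and let $\Sigma f$ be the constant term in $t$. Then $\Sigma$ is linear and extends finite summation. It therefore suffices to prove
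$$\sum_{N\ge1}\Sigma(P\,1_\Phi1_{Q=N})\,q^N\in F_{k,r-1}\tag{3}$$
for every proper face $\Phi$.

In the coordinates $x_i=(w_i,x)$ we have $Q=\sum x_ax_b$, summed over $a<b$ with $a$ odd and $b$ even. Let $J$ index the coordinates that are positive on $\Phi$. Call $j\in J$ *free* if $x_j$ does not occur in $Q|_\Phi$.

The other indices of $J$ form $2s$ maximal runs of equal parity. In the sums $y_1,\dots,y_{2s}$ over these runs, $Q|_\Phi$ is the corresponding form of depth $s$. We have $s<r$, since $|J|<2r$. We also have $s\ge|J|-r$, since at least $|J|-r$ of the pairs $\{2i-1,2i\}$ lie in $J$.

A factor $x_j^a$ in a free variable produces a pole of order $a+1$ in $t$. Thus $\Sigma$ eliminates the free variables and replaces $P$ by a polynomial independent of $N$, with the degree raised by at most their number. Summing next over the remaining $x_j$ with $y$ fixed gives a polynomial in $y$ of degree at most $\deg P+|J|-2s$.

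So (3) is zero if $s=0$. Otherwise it is a series (1) of depth $s$ and weight at most $\deg P+|J|-s\le k$. ∎

For $r=2$, let $\mathcal Q(L)$ be $\mathcal C(L)$ modulo the span of products. For $r=3$, let $\mathcal Q(L)$ be $\mathcal C(L)$ modulo the span of products and odd functions. Here *odd* means $\phi(-x)=-\phi(x)$.

## 3. The symbol

Let $\phi$ be constant on the chambers of a finite arrangement of linear hyperplanes. For a nonzero linear form $u$, let $\partial_u\phi$ be the jump of $\phi$ from $u<0$ to $u>0$. It is a function of the same kind on the hyperplane $u=0$.

Let $C=\{w_i>0\}$ be the cone of a chain, or a product of such cones. Then $\partial_{u'}\partial_u1_C$ vanishes unless $u$ is a multiple of some $w_i$ and $u,u'$ span the same space as some pair $w_i,w_j$. This has two consequences.

**(a)** Let $H=\langle e,f\rangle$ be a plane, with $e,f$ isotropic and $(e,f)=1$. Put $D_H=\partial_f\partial_e$. Then $D_H1_C=0$ unless $H=\langle w_i,w_j\rangle$. In that case it is $(w_i,w_j)$ times the indicator function of the face $w_i=w_j=0$. Thus $D_H$ does not depend on the choice of $e,f$. On a product it acts on the factor whose lattice contains $H$, and it gives zero if neither does.

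**(b)** Let $\Pi\subset L$ be an oriented primitive sublattice of rank two. For each primitive pair $\pm u$ in $\Pi$, choose a positively oriented basis $(u,u')$. Then
$$\sum_{\pm u}\partial_{u'}\partial_u\phi=0.\tag{4}$$
Indeed, for a cone there are at most two nonzero terms. They come from $(w_i,w_j)$ and $(w_j,-w_i)$, and they cancel.

To compute $D_H$, write $L=M\oplus M^*$ with totally isotropic summands. For a basis $u_1,\dots,u_r$ of $M$, let $[u_1,\dots,u_r]$ be the indicator function of the cone of
$$(u_1,\ u_1^*-u_2^*,\ u_2,\ \dots,\ u_r,\ u_r^*).$$
Every chain has this form for some decomposition of $L$. The nonzero values of $D_H$ on this function are:

| $H$ | $D_H[u_1,\dots,u_r]$ |
|---|---|
| $\langle u_i,\ u_i^*-u_{i+1}^*\rangle$ | $[\dots,u_i+u_{i+1},\dots]$ |
| $\langle u_{i+1},\ u_{i+1}^*-u_i^*\rangle$ | $-[\dots,u_i+u_{i+1},\dots]$ |
| $\langle u_r,u_r^*\rangle$ | $[u_1,\dots,u_{r-1}]$ |

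In particular, $D_H$ maps $\mathcal C(L)$ to $\mathcal C(H^\perp)$.

A *frame* $H_1|\cdots|H_r$ is an ordered orthogonal decomposition of $L$ into planes. We write $u_1|\cdots|u_r$ for the frame with $H_i=\langle u_i,u_i^*\rangle$. Define the *symbol* of $\phi$ as the finite formal sum
$$s\phi=\sum (D_{H_1}\cdots D_{H_r}\phi)\;H_1|\cdots|H_r=\sum_H s(D_H\phi)|H .$$
The map $s$ is $\Gamma_r$-equivariant, so it kills odd functions. By (a), it sends products to shuffle products, which we denote by $*$.

With $d=a+b+c$, the table gives
$$s[a,b]=(a+b)|a-(a+b)|b+a|b,\tag{5}$$
$$s[a,b,c]=s[a+b,c]|a-s[a+b,c]|b+s[a,b+c]|b-s[a,b+c]|c+s[a,b]|c.\tag{6}$$
Expanding (6) and collecting by the first letter gives
$$s[a,b,c]=d\,|\bigl(s[a,b]-s[b,c]+b*c-a*c\bigr)+(a+b)|(a*c-b*c)+a|s[b,c].\tag{7}$$

A plane $H=\langle e,f\rangle$ has just two cones, $\pm C$. So $\mathcal C(H)$ has the basis
$$\lambda_H=\tfrac12(1_C+1_{-C}),\qquad \kappa_H=1_C-1_{-C}=\tfrac12(\operatorname{sgn}e+\operatorname{sgn}f),$$
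with $D_H\lambda_H=1$ and $D_H\kappa_H=0$.

For $r=2$ we use the model $L_2=\mathbb Z^2\otimes\mathbb Z^2$, with pairing $(a\otimes b,a'\otimes b')=-\det(a,a')\det(b,b')$. Its primitive isotropic vectors are the $a\otimes b$ with $a,b$ primitive. Its frames are
$$\langle a\otimes b,a'\otimes b'\rangle\,|\,\langle a\otimes b',a'\otimes b\rangle,\tag{8}$$
where $(a,a')$ and $(b,b')$ are bases of $\mathbb Z^2$.

Let $\mathrm{St}_2$ be the space of divisors of degree zero on $\mathbb P^1(\mathbb Q)$. It is spanned by the differences $[a']-[a]$ coming from bases $(a,a')$.

**Lemma 2.** Let $K(L)=\bigcap_H\ker D_H\subset\mathcal C(L)$.

1. Every $\phi\in K(L)$ satisfies $\phi(-x)=(-1)^r\phi(x)$.
2. For $r=2$, the space $K(L)$ is spanned by products.
3. If $D_H\phi\in K(H^\perp)$ for all $H$, then $\phi-\sum_H\lambda_H\,D_H\phi\in K(L)$.

*Proof.* Part 3 follows from (a).

Let $\phi\in K(L)$ with $r\ge1$, and let $e$ be primitive and isotropic. Every wall of $\partial_e\phi$ transverse to the direction $e$ has the form $H^\perp$ for a plane $H=\langle e,f\rangle$. The jump there is $D_H\phi=0$. So $\partial_e\phi$ is invariant under translation along $e$, and descends to a function $R_e\phi$ on $(e^\perp/e)_{\mathbb R}$.

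We may compute it cone by cone, as $\lim_{t\to+\infty}\partial_e\phi(x+te)$. Since the signs $(w_i,w_{i+1})$ alternate, a cone contributes only if $e=w_1$ or $e=w_{2r}$. It then contributes the cone of the chain $w_3,\dots,w_{2r}$ or $w_1,\dots,w_{2r-2}$, respectively. Hence $R_e\phi\in\mathcal C(e^\perp/e)$.

We claim that $R_e\phi\in K(e^\perp/e)$. Lift an isotropic basis of a plane in $e^\perp/e$ to $e',f'\in e^\perp$ with $(e',f')=1$. Apply $\partial_{f'}$ to (4) for the totally isotropic lattice $\Pi=\langle e,e'\rangle$. For $u\ne\pm e$, the function $\partial_{u'}\partial_u\phi$ is invariant along $u$, and $(f',u)\ne0$. It therefore has no jump across $f'=0$. The remaining term gives $\partial_{f'}\partial_{e'}\partial_e\phi=0$, which proves the claim.

If all $R_e\phi$ vanish, then $\phi$ is constant. It is then zero, because it vanishes where $Q<0$. The map $R_e$ reverses parity, so part 1 follows by induction from $r=0$.

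For $r=2$ we obtain
$$\partial_{a\otimes b}\phi=c(a,b)\cdot\tfrac12\bigl(\operatorname{sgn}(a\otimes b')+\operatorname{sgn}(a'\otimes b)\bigr),\qquad\det(a,a')=\det(b,b')=1 .$$
Here $c$ is a finitely supported function on $\mathbb P^1(\mathbb Q)^2$, and it determines $\phi$. Equation (4) for $\Pi=a\otimes\mathbb Z^2$ and $\Pi=\mathbb Z^2\otimes b$ shows that its row and column sums vanish. Thus $c\in\mathrm{St}_2\otimes\mathrm{St}_2$.

For the frame $H|H'$ in (8), the product $\kappa_H\kappa_{H'}$ lies in $K(L)$. Its function $c$ is nonzero and supported on $\{a,a'\}\times\{b,b'\}$, so it is a nonzero multiple of $([a']-[a])\otimes([b']-[b])$. These elements span $\mathrm{St}_2\otimes\mathrm{St}_2$, which proves part 2. ∎

## 4. Two exact sequences

Let $\Lambda(L)$ be the span of the frames modulo antisymmetry. We write $\{H_1|\cdots|H_r\}$ for the class of a frame.

For $r=2$, let $\delta\phi$ be the image of $s\phi$ in $\Lambda(L)$. By (5),
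$$\delta[a,b]=T(a,b):=\{a|b\}+\{b|a+b\}+\{a+b|a\}.$$

**Proposition 3.** There is an exact sequence of $\Gamma_2$-modules
$$0\to\mathcal Q(L_2)\xrightarrow{\ \delta\ }\Lambda(L_2)\to\mathrm{St}_2\otimes\mathrm{St}_2\to0 .$$
The interchange of the factors of $\mathbb Z^2\otimes\mathbb Z^2$ acts on the last term by interchange, without a sign.

*Proof.* Clearly $\delta$ kills products. If $\delta\phi=0$, then $s\phi$ is a combination of the elements $H*H'=s(\lambda_H\lambda_{H'})$. After subtracting products we may assume $s\phi=0$. Then every $D_H\phi$ lies in $K(H^\perp)$. By Lemma 2(3) and (2), $\phi$ is a sum of products. So $\delta$ is injective.

Let $\mathcal E$ be the space of $1$-chains of the Farey tessellation. Since the tessellation is contractible, the kernel $\mathcal T$ of the boundary map $\mathcal E\to\mathrm{St}_2$ is spanned by boundaries of triangles.

Sending (8) to $(a\to a')\otimes(b\to b')$ identifies $\Lambda(L_2)$ with $\mathcal E\otimes\mathcal E$. Take $M=\mathbb Z^2\otimes b$ and $M^*=\mathbb Z^2\otimes b'$. Then $T$ becomes the boundary of a triangle tensored with the edge $b\to b'$. Its $\Gamma_2$-orbit spans $\mathcal T\otimes\mathcal E+\mathcal E\otimes\mathcal T$, which is the kernel of $\mathcal E\otimes\mathcal E\to\mathrm{St}_2\otimes\mathrm{St}_2$. ∎

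Now let $r=3$, and put
$$\mathcal B=\bigoplus_H\mathcal Q(H^\perp)\subset\bigoplus_H\Lambda(H^\perp).$$
We write elements of the summand $H$ as $\omega\otimes H$. Define
$$\pi(H_1|H_2|H_3)=\{H_1|H_2\}\otimes H_3-\{H_2|H_3\}\otimes H_1,\qquad \beta(\{H_1|H_2\}\otimes H_3)=\{H_1|H_2|H_3\}.$$
Then $\pi$ kills shuffles, and $\beta\pi=0$. Put $\delta=\pi s$. By (6) and (7), we have $\delta[a,b,c]=\Xi_1+\Xi_2\in\mathcal B$, where
$$\begin{aligned}\Xi_1&=T(a+b,c)\otimes a-T(a+b,c)\otimes b+T(a,b)\otimes c-T(a,b)\otimes d,\\ \Xi_2&=T(a,b+c)\otimes b-T(a,b+c)\otimes c+T(b,c)\otimes d-T(b,c)\otimes a.\end{aligned}$$
In $T(x,y)\otimes z$, the last plane is $\langle z,z^*\rangle$ for the basis $x,y,z$.

We use the standard model $L_3=\bigwedge^2\mathbb Z^4$. The group $SL_4(\mathbb Z)/\pm1$ is normal of index four in $\Gamma_3$, with coset representatives $\pm1,\pm\sigma$. Here $\sigma$ exchanges $e$ and $f$ in one plane $H=\langle e,f\rangle$ and fixes $H^\perp$. Let $\mathrm{St}_4$ be the Steinberg module of $SL_4(\mathbb Q)$.

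**Proposition 4.** There is an exact sequence of $\Gamma_3$-modules
$$0\to\mathcal Q(L_3)\xrightarrow{\ \delta\ }\mathcal B\xrightarrow{\ \beta\ }\Lambda(L_3)\to\mathcal D\to0 .$$
As an $SL_4(\mathbb Z)$-module, $\mathcal D$ is $\mathrm{St}_4$, and frames map to apartment classes.

*Proof. Injectivity.* For any three letters $x,y,z$ we have
$$3\,x|y|z=(x|y)*z+x*(y|z-z|y)+\bigl((x|y-y|x)|z-(y|z-z|y)|x\bigr).$$
Suppose $\delta\phi=0$, and apply this identity linearly to $s\phi$.

- The last bracket contributes zero, because $\pi s\phi=0$.
- The first term contributes $\sum_Hs(\lambda_HD_H\phi)$.
- By (7), we have $s\phi=\sum_H H|s\psi_H$ for some $\psi_H\in\mathcal C(H^\perp)$. Since $y|z-z|y=2\,y|z-s(\lambda_y\lambda_z)$, the second term contributes $\sum_Hs(\lambda_H\psi'_H)$ for some $\psi_H'\in\mathcal C(H^\perp)$.

After subtracting products and an odd function, we may therefore assume that $s\phi=0$ and that $\phi$ is even. Each $D_{H'}D_H\phi$ is then an even multiple of some $\kappa$, so it is zero. By Lemma 2(3), the even function $\phi-\sum\lambda_HD_H\phi$ lies in $K(L_3)$. It vanishes by Lemma 2(1). Hence $\phi$ is a sum of products.

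*The resolution of $\mathrm{St}_4$.* We use [BMPSW, Theorem A] for $n=4$. Let $\mathcal M_j$ be spanned by symbols that are alternating and unchanged by sign changes of their entries. The allowed types are as follows, where $x,y,z,t$ is a basis of $\mathbb Z^4$.

| | type I | type II |
|---|---|---|
| $\mathcal M_0$ | $[\![x,y,z,t]\!]$ | |
| $\mathcal M_1$ | $[\![x,y,x+y,z,t]\!]$ | $[\![x,y,z,x+y+z,t]\!]$ |
| $\mathcal M_2$ | $[\![x,y,x+y,z,t,z+t]\!]$ | $[\![x,y,z,x+y+z,x+y,t]\!]$ |

Let $\partial$ be the alternating sum of deletions, with non-spanning tuples set to zero. The cited theorem says that
$$\mathcal M_2\to\mathcal M_1\to\mathcal M_0\to\mathrm{St}_4\to0$$
is exact, where the last map takes apartment classes.

Send $[\![x,y,z,t]\!]$ to the class of the frame
$$\langle x\wedge t,y\wedge z\rangle\,|\,\langle y\wedge t,z\wedge x\rangle\,|\,\langle z\wedge t,x\wedge y\rangle .$$
This is the frame $x|y|z$ for $M=\langle x,y,z\rangle\wedge t$ and $M^*=\bigwedge^2\langle x,y,z\rangle$. The map is well defined because $S_4\to S_3$ preserves signs.

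The six isotropic lines of the frame determine $\{\pm x,\pm y,\pm z,\pm t\}$. Moreover $SL_4(\mathbb Z)$ is transitive on frames, because $\Gamma_3$ is transitive and $-1,\sigma$ fix a frame. Thus we obtain an isomorphism $\mathcal M_0\cong\Lambda(L_3)$.

Let $\mathcal M_1'\subset\mathcal M_1$ be the span of the symbols of type I. The three frames in $\partial[\![x,y,x+y,z,t]\!]$ share the plane $H=\langle x\wedge y,z\wedge t\rangle$. Since $\beta$ is injective on each summand $\Lambda(H^\perp)$, this boundary lifts uniquely to that summand. We obtain an $SL_4(\mathbb Z)$-equivariant map
$$p:\mathcal M_1'\to\mathcal B,\qquad p[\![x,y,x+y,z,t]\!]=T(x,y)\otimes z,\qquad\beta p=\partial .$$
It is surjective. Indeed, $T(x,y)\otimes z$ generates $\mathcal B$ under $\Gamma_3$, and it is fixed by $-1$ and by the $\sigma$ attached to $H$.

A type II symbol of $\mathcal M_2$ has exactly one face of type II. Conversely, $[\![a,b,c,d,t]\!]$ with $d=a+b+c$ is a face of exactly three such symbols, obtained by adjoining $a+b$, $b+c$ or $a+c$. It follows that $\partial\mathcal M_1=\partial\mathcal M_1'$. Therefore $\mathcal D:=\operatorname{coker}\beta$ is $\mathrm{St}_4$.

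*Exactness at $\mathcal B$.* By the resolution, every element of $\ker\beta$ is $p\partial\zeta$ for some $\zeta\in\mathcal M_2$ with $\partial\zeta\in\mathcal M_1'$. By the preceding paragraph, $\zeta$ is a combination of type I symbols and of differences
$$\zeta_0=[\![a,b,c,d,a+b,t]\!]-[\![a,b,c,d,b+c,t]\!].$$
All faces of a type I symbol have the same plane $H$. Since $\beta p\partial=0$ and $\beta$ is injective on that summand, $p\partial$ kills such a symbol.

In $\partial\zeta_0$ the two type II faces cancel. Applying $p$ to the signed faces obtained by deleting $a,b,c,d$ in turn, the first symbol gives
$$-T(a+b,c)\otimes b+T(a+b,c)\otimes a-T(a,b)\otimes d+T(a,b)\otimes c=\Xi_1,$$
and the second gives
$$-T(b,c)\otimes d+T(a,b+c)\otimes c-T(a,b+c)\otimes b+T(b,c)\otimes a=-\Xi_2 .$$
Thus $p\partial\zeta_0=\delta[a,b,c]$, and $\ker\beta=\operatorname{im}\delta$. ∎

## 5. Homology

For a $\Gamma_r$-module $A$, put
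$$h_i(A)=\sum_k\dim H_i(\Gamma_r,A\otimes\mathcal P_{k-r})\,x^k .$$
The $\Gamma_1$-invariant polynomials form the space $\mathfrak e_1$, whose Hilbert series is $a_1$. Write $\Lambda^ra_1$ and $S^ra_1$ for the Hilbert series of its exterior and symmetric powers.

The module $\Lambda(L_r)$ is induced from the sign character of the finite group $\Gamma_1^r\rtimes S_r$. Hence $h_0(\Lambda(L_r))=\Lambda^ra_1$, and $h_i(\Lambda(L_r))=0$ for $i>0$.

Put $b_2=\Lambda^2a_1-a_2$ and $b_3=a_1b_2-\Lambda^3a_1+a_3$. Modulo $y^4$ we have
$$\frac1{1-a_1y+a_2y^2-a_3y^3}=1+a_1y+(S^2a_1+b_2)y^2+(S^3a_1+a_1b_2+b_3)y^3.\tag{9}$$

**Lemma 5.** We have $h_1(\mathrm{St}_2\otimes\mathrm{St}_2)=0$ and $h_0(\mathcal Q(L_2))=b_2$.

*Proof.* The group $\Gamma_2$ is generated by $SL_2(\mathbb Z)^2$, the element $(\varepsilon,\varepsilon)$ with $\varepsilon=\operatorname{diag}(-1,1)$, and the interchange of factors. In (2) we have $V_n=\operatorname{Sym}^n\otimes\operatorname{Sym}^n$.

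Let $W_n=H_0(SL_2(\mathbb Z),\mathrm{St}_2\otimes\operatorname{Sym}^n)$ be the space of modular symbols. It vanishes for $n=0$ and for odd $n$. Otherwise, by Eichler–Shimura, its $\varepsilon$-eigenspaces $W_n^\pm$ have dimensions $\mu$ and $\mu-1$, where $\mu=\dim M_{n+2}$.

The group $H_1(SL_2(\mathbb Z),\mathrm{St}_2\otimes\operatorname{Sym}^n)=H^0(SL_2(\mathbb Z),\operatorname{Sym}^n)$ vanishes for $n>0$. Since $W_0=0$, the Künneth formula gives the first assertion.

The $\Gamma_2$-coinvariants of $\mathrm{St}_2\otimes\mathrm{St}_2\otimes V_n$ are $S^2W_n^+\oplus S^2W_n^-$, of dimension $\mu^2$. So $h_0(\mathrm{St}_2\otimes\mathrm{St}_2)=a_2$. Proposition 3 now gives the second assertion. ∎

Put $h^j=\sum_k\dim H^j(\Gamma_3,\mathcal P_{k-3})\,x^k$.

**Lemma 6.** We have $h_i(\mathcal D)=h^{6-i}$.

*Proof.* We apply Borel–Serre duality [BS]. The rational dualizing module of $\Gamma_3$, in dimension six, is $\widetilde H_2(\text{Tits building})$ twisted by the orientation character of the nine-dimensional space $X=O(3,3)/(O(3)\times O(3))$.

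Over $SL_4(\mathbb Z)$ this module is $\mathcal D$, and it is generated by the apartment class of one frame. Take a frame containing the plane that defines $\sigma$. In $\mathcal D$, both $-1$ and $\sigma$ fix its class. We must check that they also fix it in the dualizing module.

The element $-1$ acts trivially on $X$ and on the building. The element $\sigma$ inverts one coordinate of the split torus of the frame. It therefore acts on the apartment, a $2$-sphere, with degree $-1$.

At a fixed point of $\sigma$, the tangent space of $X$ is the tensor product of a positive and a negative $3$-space. The element $\sigma$ is a reflection in one factor, so it acts on the orientation by $(-1)^3$. The two signs cancel. ∎

Let $Z=\operatorname{im}\beta$. Proposition 4 and Lemma 6 give
$$h_0(Z)=\Lambda^3a_1-h^6+h^5,\qquad h_1(Z)=h^4 .$$
The module $\mathcal B$ is induced from $\Gamma_2\times\Gamma_1$, so $h_0(\mathcal B)=a_1b_2$. Now use the long exact sequence of $0\to\mathcal Q(L_3)\to\mathcal B\to Z\to0$. The ranks of the maps induced by $\delta$ on $H_0$ have generating series
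$$\rho=h_0(\mathcal B)-h_0(Z)=b_3-a_3+h^6-h^5,\tag{10}$$
and
$$h_0(\mathcal Q(L_3))\le\rho+h^4\le b_3+(h^6-h^5+h^4).\tag{11}$$

**Proposition 7.** For odd $k$, the coefficient of $x^k$ in $h^6-h^5+h^4$ is $-k^4/69120+O(k^3)$.

*Proof.* Put $d=k-3$, which is even. We compute the Euler characteristic and then show that degrees at most three are negligible.

*The Euler characteristic.* Brown's formula [Br], in the form given in [Ho, Introduction], reads
$$\sum_j(-1)^j\dim H^j(\Gamma_3,\mathcal P_d)=\sum_{g}\chi(C(g))\operatorname{tr}(g^{-1}\mid\mathcal P_d).$$
The sum runs over the finitely many conjugacy classes of torsion elements, and $\chi(C(g))$ is the orbifold Euler characteristic of the centralizer.

The traces have generating function $\det(1-tg)^{-1}$. They are therefore $O(d^3)$ unless $g$ has an eigenvalue of multiplicity at least five. The elements $\pm1$ contribute nothing, because $\chi(SL_4(\mathbb Z))=0$ [Ha]. The remaining elements are the reflections and their negatives.

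Since $L_3$ is even and unimodular, its reflections are those in vectors $v$ with $(v,v)=\pm2$. By Eichler's criterion there is one orbit of each sign. This gives four classes in total.

Each centralizer is $\{\pm1\}\times O(v^\perp)$, where $v^\perp\cong L_2\perp\langle\mp2\rangle$. The group $O(v^\perp)$ contains $Sp_4(\mathbb Z)/\pm1$ with index four. By [Ha], we have $\chi(Sp_4(\mathbb Z))=\zeta(-1)\zeta(-3)=-1/1440$. Hence $\chi(C(g))=-1/5760$.

As $d$ is even, each of the four traces is the coefficient of $t^d$ in $(1-t)^{-5}(1+t)^{-1}$, namely $d^4/48+O(d^3)$. The Euler characteristic is therefore
$$-\frac4{5760}\cdot\frac{d^4}{48}+O(d^3)=-\frac{d^4}{69120}+O(d^3).$$

*Low degrees.* By (2), it suffices to show that $\dim H^j(SL_4(\mathbb Z),V_n)=O(n^2)$ for $j\le3$ and even $n>0$. The module $V_n$ is irreducible of highest weight $(n,n,0,0)$. Up to a common shift, its infinitesimal character is $(n+3,n+2,1,0)$.

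Consider the kernel of restriction to the Borel–Serre boundary. It is a subquotient of the $(\mathfrak g,K)$-cohomology of the level one discrete spectrum of $GL_4$ [BG; HR, Chapter 3]. Cuspidal representations contribute only in degrees four and five [Cl, Lemme 3.14].

By [MW], the other discrete representations are characters and Speh representations. Characters require $n=0$. A Speh representation comes from a cuspidal representation of $GL_2$ with infinitesimal character $\pm\nu$, and has infinitesimal character $\pm\nu\pm\frac12$. This forces $\nu=(n+2)/2$, which corresponds to a holomorphic cusp form of level one and odd weight $n+3$. There is no such form. Thus $H^j$ injects into the boundary cohomology for $j\le3$.

By Kostant's theorem and the boundary spectral sequence [HR, Chapter 4], the dimension of the boundary cohomology is bounded by a constant times a sum of dimensions of irreducible representations of proper Levi subgroups. The number of summands is fixed. Their infinitesimal characters are obtained by distributing $n+3,n+2,1,0$ among the blocks of the Levi subgroup.

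By Weyl's formula, each dimension is at most the product of the differences within blocks. A $GL_3$-block contains two entries differing by one, and a $GL_2$-block contributes a single difference. Every such product is therefore $O(n^2)$. ∎

## 6. Proofs of the theorems

*Proof of Theorem A.* Put $G_l=\bigoplus_kG_{k,l}$. Split $G_1=E\oplus O$ into its parts of even and odd weight. By the symmetry $m\leftrightarrow n$, their Hilbert series are at most $x^2\mathsf D^2$ and $a_1$.

The space $E$ is spanned by the classes of the Eisenstein series, including the one of weight two, and their derivatives. Every quasimodular form of weight $k>0$ is a combination of these series and of derivatives of cusp forms. It lies in $F_{k,2}$, since cusp forms are combinations of Eisenstein series and products of two of them [BK, §2.2]. Hence $E^2$ has Hilbert series at most $\mathsf{DS}$, and $E^3=0$.

By Lemmas 1 and 5, we have $G_2=E^2+EO+O^2+N$ for a graded space $N$ with Hilbert series at most $b_2$. The Hilbert series of $G_2$ is thus at most
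$$\mathsf{DS}+x^2\mathsf D^2a_1+S^2a_1+b_2 .$$
By (9), this is $\sum_k c_{k,2}x^k$. This proves the assertion for $l\le2$.

Similarly, $G_1G_2=E^2O+EO^2+O^3+EN+ON$ has Hilbert series at most
$$\mathsf{DS}\,a_1+x^2\mathsf D^2(S^2a_1+b_2)+S^3a_1+a_1b_2=\sum_kc_{k,3}x^k-b_3 .$$

Let $k$ be odd. Since $-1\in\Gamma_3$, the map $\theta$ kills $\phi\otimes\mathcal P_{k-3}$ for odd $\phi$. By Lemma 1, the space $G_{k,3}/(G_1G_2)_k$ is therefore a quotient of $H_0(\Gamma_3,\mathcal Q(L_3)\otimes\mathcal P_{k-3})$. By (11),
$$\dim G_{k,3}\le c_{k,3}+[x^k](h^6-h^5+h^4).$$
Proposition 7 completes the proof. ∎

*Proof of Theorem B.* Identify polynomial bimoulds of depth $r$ with $\mathcal P=\bigoplus_d\mathcal P_d$ by $Y_i=u_i$ and $X_i=u_i^*$. The ari bracket is the commutator of the right pre-Lie product preari (see [Ba, §2.1]). For $A$ of depth $r-1$ and $f$ of depth one,
$$\begin{aligned}\operatorname{preari}(A,f)={}&\sum_{i<r}A\binom{\dots,X_{i+1},\dots}{\dots,Y_i+Y_{i+1},\dots}f\binom{X_i-X_{i+1}}{Y_i}\\&-\sum_{i<r}A\binom{\dots,X_i,\dots}{\dots,Y_i+Y_{i+1},\dots}f\binom{X_{i+1}-X_i}{Y_{i+1}}+A\cdot f\binom{X_r}{Y_r}.\end{aligned}$$

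For $f\in\mathfrak e_1$ and a plane $H$ with isotropic basis $e,e'$ satisfying $(e,e')=1$, the polynomial $f(H)=f(e,e')$ is well defined. A tensor $f_1\otimes\dots\otimes f_r$ thus gives the equivariant map $H_1|\cdots|H_r\mapsto\prod f_i(H_i)$.

The formula for preari matches the table in §3 term by term. So the left-iterated preari product of $f_1,\dots,f_r$ is the value of this map on $s[u_1,\dots,u_r]$. By the pre-Lie identity, a Lie polynomial in the $f_i$ gives the corresponding ari bracket.

For a $\Gamma_r$-module $A$, write $A^\vee=\bigoplus_d\operatorname{Hom}_{\Gamma_r}(A,\mathcal P_d)$. This is the graded dual of $H_0(\Gamma_r,A\otimes\mathcal P)$. Evaluation at $[u_1,\dots,u_r]$ embeds $\mathcal Q(L_r)^\vee$ in $\mathcal P$.

In depth two, the bracket is the map $\delta^\vee:\Lambda^2\mathfrak e_1=\Lambda(L_2)^\vee\to\mathcal Q(L_2)^\vee$. It is surjective by Lemma 5. Thus $\mathfrak e_2$ has Hilbert series $b_2$, and $\mathfrak e_2\otimes\mathfrak e_1=\mathcal B^\vee$.

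The tensor $[f,g]\otimes h-h\otimes[f,g]$ acts on frames as $[f,g]\otimes h$ composed with $\pi$. Hence the Chevalley–Eilenberg complex of $\mathfrak e$ in depth three is, up to signs,
$$\Lambda(L_3)^\vee\xrightarrow{\ \beta^\vee\ }\mathcal B^\vee\xrightarrow{\ \delta^\vee\ }\mathfrak e_3=\operatorname{im}\delta^\vee .$$
By Proposition 4, we have $\ker\delta^\vee=Z^\vee$ and $\ker\beta^\vee=\mathcal D^\vee$. The middle homology therefore has Hilbert series $h_0(Z)-(\Lambda^3a_1-h^6)=h^5$. This is the first assertion.

The Hilbert series of $\mathfrak e_3$ is $\rho$. By (9), (10) and the Poincaré–Birkhoff–Witt theorem,
$$e_{k,3}-\dim\mathcal U(\mathfrak e)_{k,3}=[x^k](a_3-h^6+h^5).$$
Both this number and $[x^k]h^5$ are at least $-[x^k](h^6-h^5+h^4)$. Proposition 7 gives the remaining assertions. ∎

**Remark (an expectation, not proved here).** The main term comes from $Sp_4(\mathbb Z)$. This suggests that the new relations correspond to transfers to $GL_4$ of Siegel cusp forms of degree two and weight $\operatorname{Sym}^n\otimes\det^3$. The first such form has $n=36$ [CG, Appendix]. We therefore expect the first cubic relations of $\mathfrak e$ in weight $39$, which would explain the agreement of the conjectures with computations in small weights.

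## Appendix. Compatibility of the two filtrations

The space $\operatorname{Fil}^W_k\operatorname{Fil}^D_l$ of [BK] lies between $F_{k,l}$ and $F_{k,\infty}\cap F_{\infty,l}$. By descending induction on the weight, the next proposition shows that all three coincide. A related result is the weight grading of multiple Eisenstein series, proved by Bachmann and Kanno [BKa]. The notation below is local to this appendix.

**Proposition 8.** We have $F_{k,l}\cap F_{k-1,\infty}=F_{k-1,l}$.

*Proof.* We derive a transformation law under $\omega\mapsto-1/\omega$ and read off the weight from its growth.

Take letters $\eta_s$ for $s\ge0$, with $\eta_s$ of weight $\max(s,1)$. Write $|w|$ for the weight of a word $w$. Its depth is the number of its letters other than $\eta_0$. Call a nonempty word *admissible* if it does not begin with $\eta_0$.

Put $\ell_0=1$ and $\ell_s(t)=t/(1-t)^s$ for $s\ge1$. Put $Z_\emptyset=1$, and for admissible words put
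$$Z_{\eta_{s_1}\cdots\eta_{s_p}}(q)=\sum_{m_1>\dots>m_p>0}\ \prod_i\ell_{s_i}(q^{m_i}).$$
Summing out the indices with $s_i=0$ produces binomial coefficients in the differences of the remaining $m_i$. Hence the $Z_w$ of weight $\le k$ and depth $\le l$ span $F_{k,l}$.

Let $R$ be the free $\mathbb C$-algebra on the letters, modulo words of weight $>k$. Let $\omega$ range over the sector $|\arg\omega|<\pi/4$, $|\omega|>10$. Write $\mathbf e(z)=e^{2\pi iz}$, and put
$$a(z)=1+\sum_s\ell_s(\mathbf e(-z/\omega))\,\eta_s .$$

*Step 1.* We construct $T(z)=1+\sum_w T_w(z)w$, holomorphic in $\omega$ and in the strip $-1<\Re z<\Re\omega$, such that $T(z-1)=T(z)a(z)$.

Given $T_w$, let $H$ be a primitive of $T_w(z)\ell_s(\mathbf e(-z/\omega))$ on $0<\Re z<\Re\omega$. Normalize it to vanish at $-i\infty$ if $w\eta_s$ is admissible, and at $\omega/2$ otherwise. Define the next coefficient by Nörlund's sum
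$$T_{w\eta_s}(z)=-\frac1{2\pi i}\int_{\Re u=\alpha}H(z+u)\frac{\pi^2\,du}{\sin^2\pi u},\qquad 0<\alpha<1,\quad 0<\Re z+\alpha<\Re\omega .$$
The residue at $u=0$ gives the difference equation.

Put $y=\Im z/|\omega|$. For every $\epsilon>0$, at distance at least $\epsilon$ from the edges of the strip, we have
$$T_w(z)\ll_\epsilon|\omega|^{|w|+\epsilon}(1+|y|)^{|w|},$$
with an additional factor $\min(1,e^y)$ if $w$ is admissible. This follows by induction from the bound
$$\ell_s(\mathbf e(-z/\omega))\ll\min(1,e^y)\bigl(1+|\omega/z|+|\omega/(z-\omega)|\bigr)^s\qquad(s\ge1).$$
Indeed, compute $H$ by integrating along the middle line of the strip and then horizontally. This costs a factor $O(|\omega|^{\max(s,1)}(1+|y|)\log|\omega|)$. Convolution with the exponentially decaying kernel preserves the estimate.

*Step 2.* Continue $T$ meromorphically by its difference equation. The function
$$B(z)=T(z)T(z+\omega)^{-1}=T(z)\,a(z)\,T(z+\omega-1)^{-1}$$
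has period one. On $|\Re z|\le\frac12$ it has polynomial growth, and its only pole is at $0$. Since the $\ell_s$ form a basis of $\mathbb C[1/(1-t)]$, it follows that
$$B(z)=1+\sum_s\ell_s(\mathbf e(-z))\,\beta_s,\qquad\beta_s\in R .$$
By interpolation at fixed values of $z$, the coefficient of $w$ in $\beta_s$ is holomorphic in $\omega$ and is $O(|\omega|^{|w|+\epsilon})$.

For $s\ge1$, compare the poles at $0$. Every word in $\beta_s$ contains a letter $\eta_{s'}$ with $s'\ge s$, and $\eta_s$ has coefficient $\omega^s$. Letting $\Im z\to-\infty$ gives $\beta_0\in\eta_0R$. The coefficient of $\eta_0$ in $\beta_0$ is $\omega$, because $T_{\eta_0}(z)=-z+\text{const}$. In all cases,
$$\beta_s=\omega^{|\eta_s|}\eta_s+(\text{words of greater weight and no smaller depth}).\tag{12}$$

*Step 3.* Let $\Im\omega>0$. In the right module $R/\eta_0R$, form the convergent products
$$S(z)=1\cdots a(z+2)a(z+1),\qquad U(z)=1\cdots B(z-2\omega)B(z-\omega).$$
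Both $S$ and $UT$ have period $\omega$ and satisfy $Y(z-1)=Y(z)a(z)$. Both have poles only in $\mathbb Z+\mathbb Z\omega$, are regular at $0$, and tend to $1$ as $z\to-i\infty$.

By induction on the length of a word, the difference of their coefficients is an elliptic function without poles that tends to zero. Thus $S=UT$. Evaluating at $z=0$ and using (12), we obtain
$$Z_w(\mathbf e(-1/\omega))=\omega^{|w|}Z_w(\mathbf e(\omega))+\sum_vI_{w,v}(\omega)\,Z_v(\mathbf e(\omega)).\tag{13}$$
Here $|v|<|w|$, and the depth of $v$ is at most that of $w$. The functions $I_{w,v}$ are holomorphic and $O(|\omega|^{|w|+\epsilon})$ on the whole sector.

*Step 4.* Let $f\in F_{k,l}\cap F_{k-1,\infty}$. Fix $\tau$ in the upper half-plane, and put $\omega=\tau+c$ with an integer $c\to+\infty$. Since $f\in F_{k-1,\infty}$, equation (13) gives $c^{-k}f(\mathbf e(-1/\omega))\to0$.

On the other hand, Cauchy's estimate gives $I_{w,v}(c+\tau)=I_{w,v}(c)+o(c^k)$ for $|w|\le k$. Since $f\in F_{k,l}$, equation (13) also gives
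$$c^{-k}f(\mathbf e(-1/\omega))=f(\mathbf e(\tau))-f_c(\mathbf e(\tau))+o(1),$$
where $f_c\in F_{k-1,l}\otimes\mathbb C$ is independent of $\tau$. So $f$ is a pointwise limit of elements of this finite-dimensional space, and therefore lies in it. Since $f$ has rational coefficients, $f\in F_{k-1,l}$. ∎

## References

- [Ba] H. Bachmann, *An $\mathfrak{sl}_2$-action on the uri Lie algebra*, arXiv:2609.02137.
- [BKa] H. Bachmann, H. Kanno, *The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series*, arXiv:2609.03777.
- [BK] H. Bachmann, U. Kühn, *A dimension conjecture for $q$-analogues of multiple zeta values*, Springer Proc. Math. Stat. 314 (2020), 237–258; arXiv:1708.07464.
- [BG] A. Borel, H. Garland, *Laplacian and the discrete spectrum of an arithmetic group*, Amer. J. Math. 105 (1983).
- [BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).
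- [Br] K. S. Brown, *Complete Euler characteristics and fixed-point theory*, J. Pure Appl. Algebra 24 (1982).
- [BMPSW] B. Brück, J. Miller, P. Patzt, R. Sroka, J. Wilson, *On the codimension-two cohomology of $SL_n(\mathbb Z)$*, arXiv:2204.11967.
- [BKS] A. Burmester, U. Kühn, L. Schneps, *Moulds, bimoulds, and some Lie algebras*, arXiv:2609.25168.
- [CRR] S. Charlton, D. Radchenko, D. Rudenko, *Multiple polylogarithms and the Steinberg module*, preprint, 2025.
- [CG] F. Cléry, G. van der Geer, *On vector-valued Siegel modular forms of degree 2 and weight $(j,2)$*, arXiv:1709.01748.
- [Cl] L. Clozel, *Motifs et formes automorphes*, in: Automorphic Forms, Shimura Varieties, and $L$-functions I, Academic Press, 1990.
- [Go] A. B. Goncharov, *The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$*, Duke Math. J. 110 (2001).
- [Ha] G. Harder, *A Gauss–Bonnet formula for discrete arithmetically defined groups*, Ann. Sci. ÉNS 4 (1971).
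- [HR] G. Harder, A. Raghuram, *Eisenstein Cohomology for $GL_N$ and the Special Values of Rankin–Selberg $L$-Functions*, Ann. of Math. Studies 203, 2020.
- [Ho] I. Horozov, *Euler characteristics of arithmetic groups*, arXiv:math/0311117.
- [MW] C. Mœglin, J.-L. Waldspurger, *Le spectre résiduel de $GL(n)$*, Ann. Sci. ÉNS 22 (1989).
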